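\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{natbib}

\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}

\allowdisplaybreaks

\title[Locally scale invariant scoring rules]{A characterization of locally scale invariant proper scoring rules}
\author{Claude}
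\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local scale invariance was introduced by Bolin and Wallin to single out proper scoring rules that give equal weight to observations of different predictability. It is an infinitesimal condition on the scale function, which for univariate forecasts is a $2\times2$ matrix measuring the cost of small errors in location and scale. We prove that the scale function determines the entire scoring rule, up to an added function of the observation. This holds in every dimension, and the only regularity required of the rule is continuity along mixtures.

As a consequence, a rule that is locally scale invariant on a sufficiently rich class of distributions has exactly invariant score differences, for errors of any size and shape. We obtain a representation of all such rules as maximized quasi-likelihoods. We then show that the scaled continuous ranked probability score and its power variants are the only locally scale invariant generalized kernel scores on the real line, and that the log-score is the only locally scale invariant local scoring rule of any finite order. No non-trivial locally scale invariant rule gives finite scores to point forecasts, and none is both translation invariant and robust.
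\end{abstract}

\maketitle

\section{Introduction}

Probabilistic forecasts are usually compared through averages of a scoring rule $S(\P,y)$, which rewards the forecast $\P$ when $y\in\R^d$ is observed. Write $S(\P,\Q)$ for the expected score when the observation has distribution $\Q$. The rule is proper if its divergence
$$
D(\P,\Q)=S(\Q,\Q)-S(\P,\Q)
$$
is non-negative \citep{GR07}. Propriety says nothing about how the terms of an average are weighted against each other. \citet{BW23} showed that this matters when predictability varies. The continuous ranked probability score (CRPS) emphasizes the most uncertain observations, while the score of \citet{Hyv05} emphasizes the least uncertain ones.

Their criterion for equal weighting is as follows. For $\theta=(\mu,\sigma)$, let $\Q_\theta$ be the distribution of $\mu+\sigma Z$ with $Z\sim\Q$. The scale function is the symmetric matrix $s(\Q,\theta)$ in the expansion
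\begin{equation}\label{eq:scalefun}
D(\Q_{\theta+\delta},\Q_\theta)=\delta^Ts(\Q,\theta)\,\delta+o(|\delta|^2),\qquad \delta\to0 .
\end{equation}
We put $\theta_0=(0,1)$ and $s(\Q)=s(\Q,\theta_0)$. The rule is locally scale invariant if $s(\Q,\theta)=\sigma^{-2}s(\Q)$. Bolin and Wallin verified this for the log-score and for the standardized kernel scores
\begin{equation}\label{eq:sta}
-\frac{\E_\P[|X-y|^\alpha]}{\E_{\P,\P}[|X-X'|^\alpha]}-\frac12\log\E_{\P,\P}[|X-X'|^\alpha],\qquad 0<\alpha\le2,
\end{equation}
where $X$ and $X'$ are independent with distribution $\P$. The case $\alpha=1$ is their scaled CRPS (SCRPS), and $\alpha=2$ gives the score of \citet{DS99}.

This leaves open which scoring rules have the property, and what it guarantees in an actual comparison. The definition concerns only forecasts that have exactly the right shape and almost the right location and scale. In the geometry of \citet{Daw07}, it restricts the metric of the rule on $d+1$ directions of an infinite-dimensional tangent space. One might therefore expect it to be much weaker than exact invariance.

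Earlier work on local scale invariance has examined particular rules, such as the weighted scores for extremes in \citet{ORB24}. The characterizations that we are aware of start from an exact invariance or homogeneity property and also restrict the form of the rule. Examples are those of \citet{Pat11} and \citet{NZ17} for point forecasts, of \citet{KF14} for composite scores built from two integrals, and of \citet{WZ25} for kernel scores. Here we assume neither exact invariance nor a particular form. We make three contributions.
\begin{enumerate}
\item[(i)] We prove that two proper scoring rules with the same scale function differ only by a function of the observation (Theorem~\ref{thm:rigid}).
\item[(ii)] We characterize the locally scale invariant rules (Theorem~\ref{thm:char}). Up to a function of the observation, the non-trivial ones are exactly the proper rules that satisfy
\begin{equation}\label{eq:normal}
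S_0(\P_\theta,\mu+\sigma y)=S_0(\P,y)-c\log\sigma
\end{equation}
for a constant $c>0$. Hence each case in an average score may be expressed in its own units without changing the ranking of the forecasters, however misspecified they are.
\item[(iii)] We determine what the property rules out. It is incompatible with finite scores for point forecasts, and with robustness for translation invariant rules (Theorem~\ref{thm:limits}). Among generalized kernel scores on the line and among local scoring rules, the known examples are the only ones (Theorems~\ref{thm:kernel} and~\ref{thm:local}).
\end{enumerate}

Section~\ref{sec:scale} gives motivating examples, the assumptions and the result on scale functions. Section~\ref{sec:char} contains the characterization, and Section~\ref{sec:limits} treats point forecasts and robustness. Section~\ref{sec:appl} applies the results to two classes of scoring rules, and Section~\ref{sec:disc} is a discussion. Theorem~\ref{thm:rigid} is proved in Appendix~\ref{app:rigid}, and two technical lemmas in Appendix~\ref{app:further}.

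\section{Scale functions of scoring rules}\label{sec:scale}

We first give three examples which show what has to be assumed. We then fix the setting, state the main theorem and relate it to homogeneity.

\subsection{Motivation}\label{sec:motivation}
Let $d=1$, let $\chi:\R\to\R^n$ be bounded and measurable, and put $m_\P=\E_\P[\chi(X)]$. For a smooth function $B$ on $\R^n$ and a forecast with density $p$, consider
\begin{equation}\label{eq:perturb}
S(\P,y)=\log p(y)+\varepsilon\{B(m_\P)+\nabla B(m_\P)^T(\chi(y)-m_\P)\}.
\end{equation}
Its divergence is the Kullback--Leibler divergence plus $\varepsilon$ times
$$
D_B(\P,\Q)=B(m_\Q)-B(m_\P)-\nabla B(m_\P)^T(m_\Q-m_\P).
$$
Since $|D_B|$ is at most a constant times the squared total variation distance, Pinsker's inequality shows that $S$ is strictly proper for small $\varepsilon>0$.

\begin{example}\label{ex:unimodal}
Let $m_\P=(\P([0,1]),\P([2,3]))$. If $p$ is unimodal, then $\P([1,2])$ is at least the smaller of these two probabilities, which therefore is at most $1/3$. Choose $B$ to vanish on $\{\min(m_1,m_2)\le1/3\}$, with $B(0.4,0.4)\neq0$. Then \eqref{eq:perturb} equals the log-score for all unimodal forecasts, so it is locally scale invariant on every regular unimodal family. Its divergence is not translation invariant, because $D_B$ vanishes when both distributions are moved far from the origin.
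\end{example}

\begin{example}\label{ex:location}
Let $\chi(x)=(e^{2ix},e^{-ix})\in\mathbb{C}^2$ and $B(z_1,z_2)=\operatorname{Re}(z_1^2z_2)$. When $\P$ is shifted, $m_\P=(z_1,z_2)$ moves with velocity $(2iz_1,-iz_2)$. The second derivative of $B$ in this direction is $\operatorname{Re}(-8z_1^2z_2+8z_1^2z_2)=0$. The location entry of the scale function is thus that of the log-score, whatever the shape of the distribution. Again the divergence is not invariant, since a shift by $\pi/3$ changes the sign of $D_B$.
\end{example}

\begin{example}\label{ex:jump}
The rule $\log p(y)+y\,1(\E_\P[X]>0)$ is proper. The second term contributes nothing to $D(\P,\Q)$ if $\Q$ has mean zero or if the two means have the same sign. The scale function in \eqref{eq:scalefun} is therefore that of the log-score, although the divergence is not invariant.
\end{example}

To deduce exact invariance we thus need a rich set of shapes, information about errors in scale, and some continuity. The next subsections show that nothing else is needed.

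\subsection{Definitions and assumptions}
Fix $d\ge1$ and any $\nu>0$, and let $w(x)\propto(1+|x|^2)^{-(d+\nu)/2}$ be the Student-type probability density on $\R^d$. Identify $\R^d\cup\{\infty\}$ with the sphere $\mathbb{S}^d$ by stereographic projection. Give $V=\{\varphi w:\varphi\in C^\infty(\mathbb{S}^d)\}$ the Fr\'echet topology of $C^\infty(\mathbb{S}^d)$, let $V_0=\{v\in V:\int v=0\}$, and set
$$
\cD=\Big\{\varphi w\in V:\ \min_{\mathbb{S}^d}\varphi>0,\ \int\varphi w=1\Big\}.
$$
We identify distributions with their densities. Then $\cD$ is a convex open subset of $w+V_0$, and it is closed under location-scale transformations (Appendix~\ref{app:rigid}). It contains $(1-\varepsilon)r+\varepsilon w$ whenever $0<\varepsilon\le1$ and $r$ is a smooth density with compact support.

We use this small class to keep the hypotheses weak. For $d=1$ and $\nu>3$, its members satisfy Assumption~1 of \citet{BW23} for all the exponents used there. Corollary~\ref{cor:extend} below carries the invariance over to other distributions.

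\begin{Assumption}\label{ass}
The scoring rule $S$ is proper on $\cD$, and $S(\P,\cdot)\in L^1(w)$ for each $\P\in\cD$. For all $\P,\P',\Q\in\cD$, the function $t\mapsto S((1-t)\P+t\P',\Q)$ is continuous on $[0,1]$.
\end{Assumption}

For $\nu>2$, the assumption holds for the log-score, the Hyv\"arinen score, the CRPS and the scores \eqref{eq:sta}. We write $H(\P)=S(\P,\P)$ for the generalized entropy, and $S(\P,v)=\int S(\P,y)v(y)\,dy$ for $v\in V$. A continuous function $F$ on $\cD$ is called $C^1$ if its directional derivatives $dF(\P)[v]$ exist and are jointly continuous on $\cD\times V_0$. The chain rule along smooth curves holds for such functions. The next lemma is proved in Appendix~\ref{app:further}.

\begin{Lemma}\label{lem:reg}
Under Assumption~\ref{ass}, $(\P,v)\mapsto S(\P,v)$ is continuous on $\cD\times V$, and $H$ is $C^1$ with $dH(\P)[v]=S(\P,v)$.
\end{Lemma}

\begin{Definition}
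The rule $S$ is locally scale invariant on $\cD$ if $s(\Q,\theta)$ exists and equals $\sigma^{-2}s(\Q)$ for all $\Q\in\cD$ and $\theta\in\R^d\times(0,\infty)$. Two rules are equivalent on $\cO\subseteq\cD$ if there is an $f\in L^1(w)$ such that $S_1(\P,\cdot)=S_2(\P,\cdot)+f$ almost everywhere for each $\P\in\cO$. A rule is trivial if it is equivalent to zero on $\cD$.
\end{Definition}

\subsection{The scale function determines the scoring rule}
Rules that are equivalent on $\cD$ have the same divergence, and hence the same scale function. Our main result is the converse, which even holds locally in $\cD$.

\begin{Theorem}\label{thm:rigid}
Let $S_1$ and $S_2$ satisfy Assumption~\ref{ass}, and let $\cO\subseteq\cD$ be open and connected. If their scale functions exist and satisfy $s_1(\Q)=s_2(\Q)$ for all $\Q\in\cO$, then $S_1$ and $S_2$ are equivalent on $\cO$. More generally, the conclusion holds if, for each $\Q\in\cO$,
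\begin{equation}\label{eq:hyp}
D_1(\Q_\theta,\Q)-D_2(\Q_\theta,\Q)=o(|\theta-\theta_0|^2),\qquad\theta\to\theta_0 .
\end{equation}
\end{Theorem}

For example, up to equivalence, the log-score is the only rule whose scale function is half the Fisher information of each location-scale family in $\cD$.

The proof is in Appendix~\ref{app:rigid}, and its idea is the following. We must show that $F=H_1-H_2$ is affine. An affine functional commutes with every differential operator built from infinitesimal translations and dilations. Condition \eqref{eq:hyp} says that $F$ does so for operators of order at most two. As in the classical theorems of Frobenius and Chow, the property passes to commutators. Since dilations and translations do not commute, this produces operators of every order. An algebraic argument shows that these operators reach a dense set of directions at a dense set of distributions, and the second derivative of $F$, suitably smoothed, vanishes in all of them.

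\subsection{Consequences for homogeneity}
For $\gamma(x)=\mu+\sigma x$, write $\gamma\P=\P_\theta$ and define the transformed rule
$$
S^\gamma(\P,y)=S(\gamma\P,\gamma y).
$$
It satisfies Assumption~\ref{ass} if $S$ does, and its divergence is $D(\gamma\P,\gamma\Q)$. Since $\gamma\Q_{\theta_0+\delta}=\Q_{\theta+\sigma\delta}$, its scale function at $\Q$ is $\sigma^2s(\Q,\theta)$.

\citet[Section~2.4]{BW23} observed that homogeneous score differences force a power law for the scale function. Applying Theorem~\ref{thm:rigid} to $S^\gamma$ and $\sigma^bS$ gives a converse.

\begin{Corollary}\label{cor:hom}
Let $S$ satisfy Assumption~\ref{ass}, let $\cO\subseteq\cD$ be open and connected, and let $b\in\R$. If $s(\Q,\theta)=\sigma^{b-2}s(\Q)$ for all $\Q\in\cO$ and all $\theta$, then
\begin{equation}\label{eq:diff}
S(\P_\theta,\mu+\sigma y)-S(\Q_\theta,\mu+\sigma y)=\sigma^b\{S(\P,y)-S(\Q,y)\}
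\end{equation}
for all $\P,\Q\in\cO$, all $\theta$ and almost every $y$.
\end{Corollary}

For continuous rules, the conclusion extends to forecasts such as ensembles and count distributions, where a scale function need not exist.

\begin{Corollary}\label{cor:extend}
Let $0<r<\nu$, and let $\mathcal{P}\supseteq\cD$ be a class of distributions with finite $r$th moments that is closed under location-scale transformations. Give $\mathcal{P}$ the topology of weak convergence together with convergence of the $r$th absolute moments. If $S$ is continuous on $\mathcal{P}\times\R^d$ and the hypotheses of Corollary~\ref{cor:hom} hold with $\cO=\cD$, then \eqref{eq:diff} holds for all $\P,\Q\in\mathcal{P}$, all $\theta$ and all $y$.
\end{Corollary}

\begin{proof}
Both sides of \eqref{eq:diff} are continuous in $(\P,\Q,y)$, and $\cD$ is dense in $\mathcal{P}$.
\end{proof}

\section{Characterization of local scale invariance}\label{sec:char}

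To pass from score differences to the scores themselves, we use the following lemma, which is proved in Appendix~\ref{app:further}.

\begin{Lemma}\label{lem:cocycle}
Let $S$ satisfy Assumption~\ref{ass}, and suppose that $S^\gamma$ is equivalent to $S$ on $\cD$ for every $\gamma$. Then there are $f\in L^1(w)$ and $c\in\R$ such that $S_0(\P,y)=S(\P,y)-f(y)$ satisfies \eqref{eq:normal} for all $\P\in\cD$, all $\theta$ and almost every $y$.
\end{Lemma}

\begin{Theorem}\label{thm:char}
Under Assumption~\ref{ass}, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $S$ is locally scale invariant on $\cD$.
\item[(ii)] $D(\P_\theta,\Q_\theta)=D(\P,\Q)$ for all $\P,\Q\in\cD$ and all $\theta$.
\item[(iii)] There are $f\in L^1(w)$ and $c\in\R$ such that $S_0=S-f$ satisfies \eqref{eq:normal} for all $\P\in\cD$, all $\theta$ and almost every $y$.
\item[(iv)] There are $f\in L^1(w)$, $c\in\R$ and $\cR\subseteq L^1(w)$ such that, for each $\P\in\cD$ and almost every $y$,
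$$
S(\P,y)=f(y)+\rho_\P\Big(\frac{y-\mu_\P}{\sigma_\P}\Big)-c\log\sigma_\P,
$$
where $(\rho_\P,\mu_\P,\sigma_\P)$ maximizes
\begin{equation}\label{eq:quasi}
\E_\P\Big[\rho\Big(\frac{X-\mu}{\sigma}\Big)\Big]-c\log\sigma
\end{equation}
over $\rho\in\cR$, $\mu\in\R^d$ and $\sigma>0$.
\end{enumerate}
The constant $c$ in \textup{(iii)} is strictly positive unless $S$ is trivial.
\end{Theorem}

\begin{proof}
Under either (i) or (ii), the rules $S^\gamma$ and $S$ satisfy \eqref{eq:hyp} on $\cD$. Theorem~\ref{thm:rigid} and Lemma~\ref{lem:cocycle} then give (iii).

Assume (iii). Both $f$ and $c\log\sigma$ cancel in the divergence, which gives (ii). Moreover,
$$
D(\gamma\Q,\Q)=D(\Q,\gamma^{-1}\Q)=S_0(\Q,\Q)+c\log\sigma-S_0(\Q,\gamma^{-1}\Q)
$$
is smooth in $\theta$, because $\theta\mapsto\gamma^{-1}\Q$ is smooth in $V$. It is non-negative and vanishes at $\theta_0$, so $s(\Q)$ exists. Then (ii) gives $\sigma^2s(\Q,\theta)=s(\Q)$, which is (i). Next take $\cR=\{S_0(\Q,\cdot):\Q\in\cD\}$. For $\rho=S_0(\Q,\cdot)$, the expression \eqref{eq:quasi} equals $S_0(\Q_\theta,\P)$. By propriety it is maximal at $\Q=\P$ and $\theta=\theta_0$, which gives (iv).

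Assume (iv). Then $H(\P)-\E_\P[f(X)]$ is the maximum of \eqref{eq:quasi}. A change of variables in the maximization shows that this maximum changes by $-c\log\sigma$ when $\P$ is replaced by $\P_\theta$. Thus $H(\P_\theta)-H(\P)$ is affine in $\P$. By Lemma~\ref{lem:reg}, $D(\P,\Q)=H(\Q)-H(\P)-dH(\P)[\Q-\P]$, and (ii) follows.

Finally, (iii) and propriety give
\begin{equation}\label{eq:basic}
S_0(\P,\Q_\theta)\le S_0(\Q,\Q)-c\log\sigma .
\end{equation}
As $\sigma\to0$, the left side tends to $S_0(\P,\mu)$ at each Lebesgue point $\mu$ of $S_0(\P,\cdot)$. Indeed, $\Q$ is bounded by a multiple of the radially decreasing density $w$, and the region $|y-\mu|>1$ contributes $O(\sigma^\nu)$. This excludes $c<0$. If $c=0$, we get $S_0(\P,\cdot)\le S_0(\Q,\Q)$ almost everywhere. Taking $\Q=\P$ shows that $S_0(\P,\cdot)$ is almost everywhere equal to its mean $S_0(\P,\P)$. Hence $S_0(\P,\P)\le S_0(\Q,\Q)$ for all $\P$ and $\Q$, so $S_0$ is constant and $S$ is trivial.
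\end{proof}

Statement (iv) is a recipe for all locally scale invariant rules: fit a location-scale quasi-likelihood to the forecast and evaluate it at the observation. Any $\cR$ and $c$ for which the maximum is attained give a proper rule, by the Bayes act construction \citep{Daw07,BG20}. For $d=c=1$, the single function $\rho(z)=-z^2/2$ gives the Dawid--Sebastiani score. For $c=d$, the set of log-densities of $\cD$ gives the log-score.

\section{Point forecasts and robustness}\label{sec:limits}

\citet{BW23} raised two practical concerns. The SCRPS, unlike the CRPS, cannot score a deterministic forecast. Also, none of their locally scale invariant rules is robust, in the sense that $S(\P,\cdot)$ is bounded for each $\P$, and they conjectured that the two properties are incompatible. Both concerns can be traced to the positivity of $c$.

\begin{Theorem}\label{thm:limits}
Let $S$ satisfy Assumption~\ref{ass} and be non-trivial and locally scale invariant on $\cD$. Let $S_0$ and $c>0$ be as in Theorem~\ref{thm:char}\textup{(iii)}.
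\begin{enumerate}
\item[(i)] There is a sequence $\P_n\in\cD$ with $\sup_nS(\P_n,y)=\infty$ for almost every $y$. Hence, if $S$ is proper on a class containing $\cD$ and the point masses $\delta_y$, then $S(\delta_y,y)=\infty$ for almost every $y$.
\item[(ii)] For each $\P\in\cD$,
$$
\operatorname*{ess\,liminf}_{|y|\to\infty}\frac{S_0(\P,y)}{\log|y|}\le-c .
$$
If $S$ is translation invariant, so that $S^\gamma=S$ whenever $\sigma=1$, the same bound holds for $S$. In that case $S$ is not robust.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose $L$ so that $A=\{z:S_0(w,z)>-L\}$ has positive measure. By \eqref{eq:normal},
$$
S(w_{(\mu,1/n)},y)\ge f(y)-L+c\log n\qquad\text{for almost every }y\in\mu+A/n .
$$
For each $n$, the union of the sets $\mu+A/n$ over rational $\mu$ has full measure, by the Lebesgue density theorem. This proves the first claim in (i). The second follows since propriety gives $S(\P,y)\le S(\delta_y,y)$.

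If the bound in (ii) fails, there is a $c'\in[0,c)$ with $S_0(\P,y)\ge-c'\log|y|$ for almost every $y$ outside some ball. The ball contributes $o(1)$ to $S_0(\P,w_{(0,\sigma)})$ as $\sigma\to\infty$, so $S_0(\P,w_{(0,\sigma)})\ge-c'\log\sigma-O(1)$. This contradicts \eqref{eq:basic}. If $S$ is translation invariant, then so is $f=S-S_0$, which therefore is constant almost everywhere.
\end{proof}

Thus no modification of the SCRPS can accommodate point forecasts and remain locally scale invariant. Under Assumption~\ref{ass}, the theorem also proves the conjecture for rules that are translation invariant, and for rules that are proper and finite on a class containing $\cD$ and the point masses. Boundedness is not preserved when a function of $y$ is added, and we make no claim about it for other rules.

\section{Applications}\label{sec:appl}

\subsection{Generalized kernel scores}
Let $g$ be a non-negative, continuous, negative definite kernel on $\R^d$ that is not identically zero. Put $K(\P)=\E_{\P,\P}[g(X,X')]$, and let $h$ be a decreasing, convex and differentiable function on $(0,\infty)$. \citet[Theorem~3]{BW23} proved that
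$$
S^h_g(\P,y)=h(K(\P))+2h'(K(\P))\{\E_\P[g(X,y)]-K(\P)\}
$$
is proper on the distributions with $0<K(\P)<\infty$. Its entropy is $h(K(\P))$. If $K(w)<\infty$, then $0<K<\infty$ on $\cD$, and Assumption~\ref{ass} holds since $h'$ is continuous. The family has two free functions, but local scale invariance nearly fixes both.

\begin{Theorem}\label{thm:kernel}
Assume that $K(w)<\infty$. Then $S^h_g$ is non-trivial and locally scale invariant on $\cD$ if and only if
$$
h(t)=h(1)-a\log t,\qquad g(x,y)=k(x-y),\qquad k(\sigma z)=\sigma^\alpha k(z)\quad(\sigma>0)
$$
for some function $k$ and constants $a>0$ and $\alpha\in(0,2]$. For $d=1$, these are exactly the scores \eqref{eq:sta}, up to a positive factor and an additive constant.
\end{Theorem}

\begin{proof}
A rule of this form satisfies \eqref{eq:normal} with $c=a\alpha>0$, which proves sufficiency. For necessity, we use two standard consequences of negative definiteness:
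\begin{equation}\label{eq:nd}
g(x,y)\le2g(x,z)+2g(y,z),\qquad 2\E_\P[g(X,y)]\ge K(\P)+g(y,y).
\end{equation}
The first shows that $g(\cdot,0)\in L^1(w)$ and, by dominated convergence, that $S^h_g(\P,\cdot)$ is continuous. With $h(0)=h(0+)$, the second inequality and the convexity of $h$ give
$$
S^h_g(\P,y)\le h(K(\P))+h'(K(\P))\{g(y,y)-K(\P)\}\le h(g(y,y)).
$$
Theorem~\ref{thm:limits}(i) and the continuity of $g$ now imply that $g(y,y)=0$ for all $y$ and that $h(0+)=\infty$.

By Theorem~\ref{thm:char}, the continuous function $b_\gamma(y)=S^h_g(\gamma\P,\gamma y)-S^h_g(\P,y)$ does not depend on $\P\in\cD$. Hence $h(K(\gamma\P))-h(K(\P))=\E_\P[b_\gamma(X)]$ on $\cD$. Suppose that $g(x,y)>0$ and $0<t<1$. Apply this identity to $(1-1/n)r_n+w/n$, where the $r_n$ are smooth densities supported in a fixed compact set and converging weakly to $(1-t)\delta_x+t\delta_y$. The right side has a finite limit. Since $h(0+)=\infty$, we obtain $g(\gamma x,\gamma y)>0$ and
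$$
h\big(2t(1-t)g(\gamma x,\gamma y)\big)-h\big(2t(1-t)g(x,y)\big)=(1-t)b_\gamma(x)+tb_\gamma(y).
$$
The left side is unchanged when $t$ is replaced by $1-t$, so $b_\gamma(x)=b_\gamma(y)$. The set of pairs with $g>0$ is non-empty, open and, as just shown, invariant under every $\gamma$. Thus $b_\gamma$ has an open set of periods and is constant. The map $\gamma\mapsto b_\gamma$ is then additive under composition, so it vanishes on translations, which are commutators. As $b_\gamma=f\circ\gamma-f-c\log\sigma$, it follows that $f$ is constant and $b_\gamma=-c\log\sigma$. We have shown that
\begin{equation}\label{eq:twopoint}
h(r\,g(\gamma x,\gamma y))=h(r\,g(x,y))-c\log\sigma,\qquad 0<r\le1/2,\quad g(x,y)>0 .
\end{equation}

Since $c>0$, the convex decreasing function $h$ takes every real value and is therefore a bijection onto $\R$. Taking $\sigma=1$ gives $g(x,y)=k(x-y)$, and letting $\sigma\to\infty$ shows that $k$ is unbounded. Put $R_\sigma(t)=h^{-1}(h(t)-c\log\sigma)$. Then \eqref{eq:twopoint} reads $R_\sigma(rk(z))=rk(\sigma z)$. So $R_\sigma(t)/t$ is constant on each interval $(0,k(z)/2]$, and hence $R_\sigma(t)=\kappa(\sigma)t$ for all $t>0$. The function $\kappa$ is multiplicative and strictly increasing, so $\kappa(\sigma)=\sigma^\alpha$ with $\alpha>0$. This gives $k(\sigma z)=\sigma^\alpha k(z)$ and $h(t)=h(1)-(c/\alpha)\log t$. Finally, \eqref{eq:nd} gives $k(2z)\le4k(z)$, so $\alpha\le2$. For $d=1$, the symmetry of $g$ gives $k(z)=k(1)|z|^\alpha$.
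\end{proof}

\subsection{Local scoring rules}
A scoring rule is local of order $k$ if
\begin{equation}\label{eq:local}
S(\P,y)=\xi\big(y,(\partial^\beta p(y))_{|\beta|\le k}\big),
\end{equation}
where $p$ is the density of $\P$ \citep{PDL12,EG12}. We take $\xi(y,z)$ to be continuously differentiable on the set where the coordinate $z_0$, corresponding to $p(y)$, is positive. Rules of positive order, such as the Hyv\"arinen score, are attractive because they can often be computed without the normalizing constant. The next theorem shows that this advantage cannot be combined with local scale invariance.

\begin{Theorem}\label{thm:local}
Let $S$ be of the form \eqref{eq:local} and satisfy Assumption~\ref{ass}. Then $S$ is locally scale invariant on $\cD$ if and only if $S(\P,y)=a\log p(y)+f(y)$ for a constant $a\ge0$ and a function $f$.
\end{Theorem}

\begin{proof}
Sufficiency is clear from Theorem~\ref{thm:char}. For necessity, we first show that
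\begin{equation}\label{eq:pdl}
\xi(y,tz)=\xi(y,z)+a\log t,\qquad t>0,
\end{equation}
for a constant $a$. For $d=1$ this decomposition is due to \citet{PDL12}, and we include a proof for our setting. Let $Lv=\sum_\beta(\partial\xi/\partial z_\beta)\,\partial^\beta v$ be the linearization of \eqref{eq:local} at $p$, and let $v,v'\in V_0$ have compact support. By Lemma~\ref{lem:reg}, $(r,t)\mapsto H(p+rv+tv')$ is twice continuously differentiable, and equality of its mixed derivatives gives $\int vLv'=\int v'Lv$. Since $t\mapsto S(p+tv,p)$ is maximal at zero, we also have $\int pLv=0$. Choosing $v'$ equal to $p$ near the support of $v$ gives $\int vLp=0$. Hence $Lp$ is constant in $y$. The constant is the same for any two members of $\cD$, since a third member agrees with each of them on some small ball. Every pair $(y,z)$ with $z_0>0$ is attained in $\cD$, so $\sum_\beta z_\beta\,\partial\xi/\partial z_\beta=a$ everywhere. This is \eqref{eq:pdl}.

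By Theorem~\ref{thm:char} and continuity, $S(\gamma\P,\gamma y)-S(\P,y)$ is independent of $\P$ for every $y$. Let $\gamma$ be the dilation by $\sigma$ with centre $y$. By \eqref{eq:pdl}, the difference $\xi(y,(\sigma^{-|\beta|}z_\beta)_\beta)-\xi(y,z)$ is then independent of $z$. It vanishes at $z=(1,0,\dots,0)$, and hence everywhere. Letting $\sigma\to\infty$ gives
$$
\xi(y,z)=\xi(y,(z_0,0,\dots,0))=a\log z_0+\xi(y,(1,0,\dots,0)).
$$
Propriety forces $a\ge0$.
\end{proof}

\section{Discussion}\label{sec:disc}

Local scale invariance was proposed as a weak substitute for invariance of the score itself, which would disregard sharpness. We have shown that, once it is required for all shapes in $\cD$, the only relaxations it permits are a function of the observation and a logarithmic penalty on the scale. For users this is a strong guarantee, since it applies to realized scores and to arbitrarily wrong forecasts. For the design of new rules, it reduces the problem to the choice of the set $\cR$ and the constant $c$ in Theorem~\ref{thm:char}.

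The results do not cover rules that are locally scale invariant only on a thin set of shapes. Example~\ref{ex:unimodal} shows that even all unimodal shapes are too few, and it would be interesting to know which sets without interior points suffice. Another question is stability: whether nearly equal scale functions imply nearly equal divergences. Our proof uses commutators of all orders and gives no such estimate.

\appendix

\section{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}

Let $\cG$ be the group of maps $\gamma(x)=\mu+\sigma x$, acting on densities by $(\gamma v)(x)=\sigma^{-d}v((x-\mu)/\sigma)$, and put $m=(d+\nu)/2$. In the chart $z=x/|x|^2$ at infinity, the map $\gamma$ and the ratio $\gamma w/w$ are given by
$$
z\mapsto\frac{\sigma z+|z|^2\mu}{\sigma^2+2\sigma\mu^Tz+|\mu|^2|z|^2}
\qquad\text{and}\qquad
\sigma^\nu\Big(\frac{1+|z|^2}{1-2\mu^Tz+(\sigma^2+|\mu|^2)|z|^2}\Big)^m .
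$$
Both are smooth in $(\theta,z)$ near $z=0$, and the ratio is positive. Hence $\cG$ preserves $V$ and $\cD$, and $(\gamma,v)\mapsto\gamma v$ is jointly continuous and smooth in $\gamma$. The generators of translations and dilations are
$$
T_iv=-\partial_iv,\qquad\Lambda v=-\operatorname{div}(xv).
$$
They span the Lie algebra $\fg$ of $\cG$ and satisfy $[T_i,T_j]=0$ and $[\Lambda,T_i]=T_i$.

Let $\cU$ be the universal enveloping algebra of $\fg$, that is, the unital associative algebra with these generators and relations. It is spanned by the monomials $T^\beta\Lambda^k$, and for every polynomial $q$,
\begin{equation}\label{eq:shift}
q(\Lambda)T^\beta=T^\beta q(\Lambda+|\beta|).
\end{equation}
Let $\cU_+$ be the span of the non-constant monomials. It maps $V$ into $V_0$. Let $\cI=\sum_iT_i\,\cU$ be the span of the monomials with $|\beta|\ge1$, which by \eqref{eq:shift} is a two-sided ideal.

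The first lemma shows that these operators reach enough directions.

\begin{Lemma}\label{lem:cyclic}
There is a dense subspace $M\subset V$ such that, for each $\P\in M\cap\cD$ and $v\in M\cap V_0$, there is a $u\in\R\Lambda+\cI$ with $u\P=v$.
\end{Lemma}

\begin{proof}
Let $w_j=(1+|x|^2)^{-j}w$ and $n=m+j$. Direct differentiation gives
\begin{align*}
\Delta w_j&=2n(2n+2-d)w_{j+1}-4n(n+1)w_{j+2},\\
\partial_i(x^\beta w_j)&=\beta_ix^{\beta-e_i}w_j-2n\,x^{\beta+e_i}w_{j+1},\\
\Lambda w_j&=(2n-d)w_j-2n\,w_{j+1}.
\end{align*}
Put $M=\R[T]w_0+\R[T]w_1$, where $\R[T]$ is the ring of polynomials in $T_1,\dots,T_d$. By the first identity, $M$ contains every $w_j$. By the second, it contains $x^\beta w_j$ whenever $|\beta|\le j$. Thus $M$ contains $\varphi w$ for every polynomial $\varphi$ in $1/(1+|x|^2)$ and $x_i/(1+|x|^2)$. These are the polynomials on $\mathbb{S}^d$, so $M$ is dense in $V$. By the third identity and \eqref{eq:shift}, $M$ is invariant under $\cU$.

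Consider the continuous functionals $\iota(v)=\int v$ and $\tau(v)=(v/w)(\infty)$. They satisfy $\iota(\gamma v)=\iota(v)$ and $\tau(\gamma v)=\sigma^\nu\tau(v)$. Hence both vanish on $TM=\sum_iT_iM$, while $\iota(\Lambda v)=0$ and $\tau(\Lambda v)=\nu\tau(v)$. The quotient $M/TM$ is spanned by $w_0$ and $w_1$, so its dimension is at most two. The map $(\iota,\tau)$ sends $\P$ to $(1,\tau(\P))$ and $\Lambda\P$ to $(0,\nu\tau(\P))$, where $\tau(\P)>0$. It is therefore an isomorphism from $M/TM$ onto $\R^2$, and $M=\cU\P+TM$.

We claim that $M=\cU\P$. The quotient $N=M/\cU\P$ is a finitely generated $\R[T]$-module with $\sum_iT_iN=N$. By Nakayama's lemma \citep[Corollary~2.5]{AM69}, such a module is annihilated by a polynomial with constant term one. Let $J$ be the space of all $q(T)$ with $q(T)M\subseteq\cU\P$. Since $M$ and $\cU\P$ are invariant under $\Lambda$, the space $J$ is invariant under $q(T)\mapsto[\Lambda,q(T)]$. This map multiplies $T^\beta$ by $|\beta|$, so $J$ contains the homogeneous components of each of its elements. In particular $1\in J$, which proves the claim.

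Finally, let $\lambda=\tau(v)/(\nu\tau(\P))$. Both $\iota$ and $\tau$ vanish at $v-\lambda\Lambda\P$, so this element lies in $TM=\sum_iT_i\,\cU\P=\cI\P$.
\end{proof}

Now assume \eqref{eq:hyp}. Put $\ell=S_1-S_2$ and $F(\P)=\ell(\P,\P)$. By Lemma~\ref{lem:reg}, $F$ is $C^1$ with $dF(\P)[v]=\ell(\P,v)$. As $F$ need not have further derivatives, we smooth it along the group. Let $d\gamma$ be a right Haar measure on $\cG$, and for $\psi\in C_c^\infty(\cG)$ define
$$
F_\psi(\P)=\int_\cG F(\gamma\P)\psi(\gamma)\,d\gamma .
$$
This function is $C^1$, with $dF_\psi(\P)[v]=\int\ell(\gamma\P,\gamma v)\psi(\gamma)\,d\gamma$. The formula $(\psi\cdot\eta)(\gamma)=\psi(\gamma\eta^{-1})$ defines a right action of $\cG$ on $C_c^\infty(\cG)$, and
\begin{equation}\label{eq:equiv}
F_\psi(\eta\P)=F_{\psi\cdot\eta}(\P),\qquad\eta\in\cG .
\end{equation}
Differentiating this action gives a right action of $\cU$. Thus $(\psi\cdot u)\cdot u'=\psi\cdot(uu')$, and the support of $\psi\cdot u$ is contained in that of $\psi$.

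Fix a point of $\cO$. Choose a convex open neighbourhood $\cW$ of it, and an open neighbourhood $\cN$ of the identity in $\cG$, such that $\cN\cW\subseteq\cO$. Let $\cL$ be the linear space of all $u\in\cU_+$ for which
\begin{equation}\label{eq:L}
dF_\psi(\P)[u\P]=F_{\psi\cdot u}(\P)\qquad\text{for all }\P\in\cW,\ \psi\in C_c^\infty(\cN).
\end{equation}

\begin{Lemma}\label{lem:base}
For every $a\in\fg$, both $a$ and $a^2$ belong to $\cL$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{eq:equiv} along $\eta=e^{ta}$ gives $a\in\cL$.

For $\Q\in\cO$, put $\Q_t=e^{ta}\Q$, $\phi(t)=F(\Q_t)$ and $\omega(t)=\ell(\Q_t,a^2\Q_t)$. Then $\phi'(t)=\ell(\Q_t,a\Q_t)$, and $\omega$ is continuous. Taylor's formula in $V$ gives $\Q=\Q_t-ta\Q_t+\frac12t^2a^2\Q_t+o(t^2)$. By the joint continuity of $\ell$,
$$
\ell(\Q_t,\Q)=\phi(t)-t\phi'(t)+\tfrac12t^2\omega(0)+o(t^2).
$$
By \eqref{eq:hyp}, the left side is $\phi(0)+o(t^2)$. Hence, as $t\to0$,
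$$
\frac{d}{dt}\,\frac{\phi(t)-\phi(0)}{t}=\frac{t\phi'(t)-\phi(t)+\phi(0)}{t^2}\to\frac{\omega(0)}2 ,
$$
and so $\phi(t)=\phi(0)+t\phi'(0)+\frac12t^2\omega(0)+o(t^2)$. The same argument applies at every $t$ with $\Q_t\in\cO$. Thus $\omega$ is the second symmetric derivative of $\phi$ near zero. By Schwarz's theorem, a continuous function whose second symmetric derivative vanishes on an interval is affine. Applying this to $\phi$ minus a second primitive of $\omega$ shows that $\phi''=\omega$.

Now let $\P\in\cW$ and $\gamma\in\cN$. Using this result for $\Q=\gamma\P$ and $\gamma a\gamma^{-1}\in\fg$, we get
$$
\frac{d^2}{dt^2}F(\gamma e^{ta}\P)=\ell(\gamma e^{ta}\P,\gamma a^2e^{ta}\P)
$$
as long as $e^{ta}\P\in\cW$. The right side is continuous in $(t,\gamma)$. Integration against $\psi$ shows that $t\mapsto F_\psi(e^{ta}\P)$ has second derivative $dF_\psi(\P)[a^2\P]$ at zero. By \eqref{eq:equiv}, this derivative also equals $F_{\psi\cdot a^2}(\P)$.
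\end{proof}

\begin{Lemma}\label{lem:bracket}
If $u,u'\in\cL$, then $[u,u']\in\cL$. If $u,u^2\in\cL$, then $r\mapsto F_\psi(\P+r\,u\P)$ has second derivative zero at $r=0$, for all $\P\in\cW$ and $\psi\in C_c^\infty(\cN)$.
\end{Lemma}

\begin{proof}
For small $r$ and $t$, put $\P_{r,t}=\P+r\,u\P+t\,u'\P\in\cW$ and $\Phi(r,t)=F_\psi(\P_{r,t})$. Since $u\P=u\P_{r,t}-r\,u^2\P-t\,uu'\P$, equation \eqref{eq:L} gives
$$
\partial_r\Phi(r,t)=F_{\psi\cdot u}(\P_{r,t})-r\,dF_\psi(\P_{r,t})[u^2\P]-t\,dF_\psi(\P_{r,t})[uu'\P].
$$
The first term is continuously differentiable, and the coefficients of $r$ and $t$ are continuous. So $\partial_r\Phi$ is differentiable at the origin. Using \eqref{eq:L} with $\psi\cdot u$ in place of $\psi$, we find
\begin{align*}
\partial_r\partial_r\Phi(0,0)&=F_{\psi\cdot u^2}(\P)-dF_\psi(\P)[u^2\P],\\
\partial_t\partial_r\Phi(0,0)&=F_{\psi\cdot uu'}(\P)-dF_\psi(\P)[uu'\P].
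\end{align*}
The first line, with $u'=0$, proves the second claim. By symmetry, $\partial_t\Phi$ is also differentiable at the origin, and $\partial_r\partial_t\Phi(0,0)$ is given by the second line with $u$ and $u'$ exchanged. When both first partial derivatives are differentiable at a point, the mixed derivatives agree there \citep[Theorem~12.12]{Apo74}. Their equality is \eqref{eq:L} for $uu'-u'u$.
\end{proof}

\begin{Lemma}\label{lem:lie}
If $u\in\R\Lambda+\cI$, then $u,u^2\in\cL$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:base}, $\cL$ contains $T_i$, $\Lambda$ and $\Lambda^2$. By \eqref{eq:shift},
$$
[\Lambda^2,T_iq(\Lambda)]=T_i(2\Lambda+1)q(\Lambda),\qquad
[T_iq(\Lambda),T^\beta]=T_iT^\beta\{q(\Lambda+|\beta|)-q(\Lambda)\}.
$$
The first identity, Lemma~\ref{lem:bracket} and induction on the degree show that $T_iq(\Lambda)\in\cL$ for every polynomial $q$. For $|\beta|\ge1$, every polynomial has the form $q(\cdot+|\beta|)-q$. The second identity and induction on $|\beta|$ therefore give $\cI\subseteq\cL$. Since $\cI$ is an ideal, $u^2\in\R\Lambda^2+\cI\subseteq\cL$.
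\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\P,\Q\in M\cap\cW$ and $\P_r=\P+r(\Q-\P)$. By Lemma~\ref{lem:cyclic}, for each $r\in[0,1]$ there is a $u_r\in\R\Lambda+\cI$ with $u_r\P_r=\Q-\P$. By Lemmas~\ref{lem:bracket} and~\ref{lem:lie}, the function $r\mapsto F_\psi(\P_r)$ has second derivative zero at every point, for each $\psi\in C_c^\infty(\cN)$. It is therefore affine. Letting $\psi$ run through an approximate identity, we see that $r\mapsto F(\P_r)$ is affine. Since $F$ is continuous and $M\cap\cW$ is dense in $\cW$, the function $F$ is affine on $\cW$.

For all $\P,\Q\in\cW$ we now have
$$
\ell(\P,\Q)=F(\P)+dF(\P)[\Q-\P]=F(\Q),
$$
which does not depend on $\P$. The set $\cW$ spans $V$, and $V$ contains $C_c^\infty(\R^d)$. Hence $\ell(\P,\cdot)$ is the same element of $L^1(w)$ for all $\P\in\cW$. Thus $\P\mapsto\ell(\P,\cdot)$ is locally constant on $\cO$, and it is constant because $\cO$ is connected.
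\end{proof}

\section{Further proofs}\label{app:further}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Each $S(\P,\cdot)$ is a continuous linear functional on $V$. By propriety, $H(\Q)=\sup_\P S(\P,\Q)$, so $H$ is finite, convex and lower semicontinuous on $\cD$. By Baire's theorem it is bounded above on a non-empty open set. Convexity then makes it continuous on all of $\cD$.

For $v\in V_0$ and small $t>0$, propriety gives
\begin{equation}\label{eq:sandwich}
S(\P,v)\le\frac{H(\P+tv)-H(\P)}{t}\le S(\P+tv,v).
\end{equation}
Since $v$ is a multiple of a difference of two members of $\cD$, Assumption~\ref{ass} shows that the right side tends to $S(\P,v)$ as $t\to0$. The same holds for $-v$, so $dH(\P)[v]=S(\P,v)$.

Let $(\P_n,v_n)\to(\P,v)$ in $\cD\times V_0$. The first inequality in \eqref{eq:sandwich} and the continuity of $H$ give $\limsup_nS(\P_n,v_n)\le\{H(\P+tv)-H(\P)\}/t$. Letting $t\to0$ and repeating the argument for $-v$ shows that $S(\P_n,v_n)\to S(\P,v)$. For general $v\in V$, with $\lambda=\int v$, continuity follows from $S(\P,v)=\lambda H(\P)+S(\P,v-\lambda\P)$.
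\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cocycle}]
By assumption, $b_\gamma=S^\gamma(\P,\cdot)-S(\P,\cdot)$ is an element of $L^1(w)$ that does not depend on $\P$. Consequently,
\begin{equation}\label{eq:cocycle}
b_{\gamma\gamma'}=b_\gamma\circ\gamma'+b_{\gamma'} .
\end{equation}
By Lemma~\ref{lem:reg}, $\int b_\gamma v=S(\gamma w,\gamma v)-S(w,v)$ is continuous in $\gamma$ for each $v\in V$.

Write $b_\mu$ when $\gamma$ is the translation $t_\mu$ by $\mu$. The norm of $b\in L^1(w)$ is the supremum of $\int bv$ over $v\in V$ with $|v|\le w$. So $\mu\mapsto\|b_\mu-b\|$ is lower semicontinuous for every $b$. It follows that $\mu\mapsto b_\mu$ is Borel measurable into the separable space $L^1(w)$, and hence has a version that is jointly measurable in $(\mu,y)$. By Baire's theorem, $\|b_\mu\|$ is bounded on some ball, and by \eqref{eq:cocycle} it is bounded on every translate of that ball. Thus $b_\mu(y)$ is locally integrable in $(\mu,y)$.

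Choose $\zeta\in C_c^\infty(\R^d)$ with integral one and define the locally integrable function
$$
f(y)=-\int b_\mu(y)\,\zeta(y+\mu)\,d\mu .
$$
For fixed $z$, \eqref{eq:cocycle} gives $b_\mu(y+z)=b_{\mu+z}(y)-b_z(y)$ for almost every $(\mu,y)$. Therefore $f(y+z)=f(y)+b_z(y)$ for almost every $y$.

The functions $e_\gamma=b_\gamma-(f\circ\gamma-f)$ also satisfy \eqref{eq:cocycle}, and they vanish for translations. The relation $\gamma t_z=t_{\sigma z}\gamma$ then gives $e_\gamma\circ t_z=e_\gamma$ for all $z$, so each $e_\gamma$ is constant almost everywhere. By \eqref{eq:cocycle}, $\gamma\mapsto e_\gamma$ is a homomorphism into $\R$. Integration against $\zeta$ shows that it is continuous. Hence $e_\gamma=-c\log\sigma$ for some $c$, which is \eqref{eq:normal} for $S_0=S-f$.

It remains to show that $f\in L^1(w)$. We have $f(2y)=f(y)+k(y)$ for some $k\in L^1(w)$. For $n\ge0$, let $f_n$ and $k_n$ be the integrals of $|f(y)||y|^{-d-\nu}$ and $|k(y)||y|^{-d-\nu}$ over $2^n\le|y|<2^{n+1}$. A change of variables gives $f_{n+1}\le2^{-\nu}(f_n+k_n)$. Since $f_0<\infty$ and $\sum_nk_n<\infty$, we get $\sum_nf_n<\infty$, as required.
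\end{proof}

\end{document}
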